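# Statistically consistent inverse optimal control for nonlinear systems when the agent's sensor is unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inverse optimal control (IOC) recovers a cost function from observed behaviour. Its consistency theory assumes that the agent sees the state. We consider an agent that sees the state only through an unknown sensor, which may be noisy, nonlinear, quantized or delayed. The dynamics are nonlinear, with a constant input matrix and Gaussian process noise, and the recorded trajectories are noisy. We first derive an optimality condition that is affine in the cost and does not contain the sensor. Next, we show that, when the agent knows its initial state and short horizons occur, noisy state trajectories determine an arbitrary state cost of polynomial growth, whatever the sensor. For a class of controllable systems the only ambiguity is an additive constant. For indefinite linear-quadratic problems we also obtain identifiability from a single horizon. We then construct a convex least-squares estimator that never solves the forward problem. From $M$ trials of an agent that is within $\delta$ of optimal, its mean squared error is $O(1/M+\delta)$, uniformly over all sensors, and neither term can be improved.

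## 1 Introduction

Optimal control explains behaviour by a cost function. Inverse optimal control (IOC), which goes back to Kalman [1], asks for this cost given the behaviour. The agents of most interest, such as humans and animals, act on imperfect perception. An agent that barely corrects an error may not care about it, or may not have seen it. The cost that IOC returns is meaningful only if these explanations can be told apart.

Zhang and Ringh [2] proved identifiability and gave a convex, statistically consistent estimator for indefinite linear-quadratic problems with process noise, observation noise and random horizons. Wang, Zhang and Ringh [3, 4] obtained convex consistent estimators for nonlinear systems, using occupation measures and polynomial approximation of the value function. Related identifiability and duality results are in [5, 6]. In all of these works the agent observes the state. When it does not, the estimator of [2] is inconsistent even for a scalar system (Section 6.1).

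Methods for partially observing agents either take the sensor as known [7] or fit a parametric model of it [8–11]. The latter methods solve the forward problem repeatedly within a nonconvex search, and we are not aware of an identifiability or consistency theorem for them. In economics, unknown information is handled through obedience inequalities [12–14], which typically identify a set of parameters rather than a point.

The main obstacle is the dual effect [15]. An agent may move in order to see better, and such a movement looks like a preference for the place it moves to. Certainty equivalence then fails even for linear dynamics and quadratic cost, and the forward problem is PSPACE-hard even in finite models [16].

In this work, we show that the cost can nevertheless be separated from the sensor. The contribution is three-fold:

1. We derive an optimality condition that holds for every sensor and involves only recorded quantities (Theorem 3.2). We also show that an optimal agent that knows its initial state cannot collapse the state distribution in its first step, whatever its sensor (Proposition 3.4).
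2. We prove that the state cost is nonparametrically identifiable when the sensor is unknown, and we characterize the remaining ambiguity (Theorem 4.4).
3. We construct a convex estimator that is consistent and asymptotically normal (Theorem 5.3). Its error bound is of optimal order, is uniform over all sensors, and covers suboptimal agents (Theorem 5.4).

Several tools are borrowed. Likelihood-ratio derivatives are classical [17], and the score of a parametric policy is used for inverse reinforcement learning in [18]. We use the score of the process noise instead. Using the agent's own information as instruments follows [19], and the continuum of instruments follows [20]. Observation noise is removed by the complex-variable device of [21]. The argument for Lemma 3.3 is in the spirit of Mather's shortening lemma [22, Ch. 8].

The paper is organized as follows. Section 2 states the problem, and Section 3 analyzes the forward problem. Section 4 treats identifiability and Section 5 the estimator. Section 6 contains examples, and Section 7 concludes. Some proofs are placed in the Appendix.

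*Notation.* We write $s:t$ for $s,\dots,t$, and $B^\dagger=(B^TB)^{-1}B^T$. A function is *tempered* if it is Borel and has at most polynomial growth. The density of $\mathcal N(0,\Sigma)$, $\Sigma\succ0$, is denoted by $\gamma$. For tempered $h$, the convolution $\gamma*h$ is tempered and real analytic, it vanishes identically only if $h=0$ a.e., and
$$\nabla(\gamma*h)(\mu)=\mathbb E[\Sigma^{-1}w\,h(\mu+w)],\qquad w\sim\mathcal N(0,\Sigma).\tag{1}$$
We use repeatedly that a real analytic function vanishing on a set of positive Lebesgue measure is zero. The letter $C$ denotes constants that may change between occurrences.

## 2 Problem formulation

A trial has a random horizon $N\in\{2,\dots,\nu\}$. The state $x_t\in\mathbb R^n$ and the input $u_t\in\mathbb R^m$ satisfy
$$x_{t+1}=\mu_t+w_t,\qquad \mu_t:=a(x_t)+Bu_t,\qquad t=1:N-1.\tag{2}$$
At the start, the agent is told $N$ and a vector $c$, called the *cue*, which may be empty or may carry information about $x_1$. It then receives readings $z_t$ and applies inputs according to
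$$z_t=H_t(N,x_{1:t},e),\qquad u_t=\pi_t(N,c,z_{1:t}).\tag{3}$$
The *sensor* consists of arbitrary measurable maps $H_t$ and an arbitrary random element $e$. This covers state-dependent and correlated sensor noise, quantization, occlusion, delays and private randomization. The agent's cost is
$$J=\sum_{t=2}^{N}\bar q(x_t)+\frac12\sum_{t=1}^{N-1}\|u_t\|^2.\tag{4}$$
As in [2], the input weight is normalized to the identity; see Remark 4.5. No convexity or sign condition is placed on $\bar q$.

**Assumption 2.1 (System and noise).** The map $a$ is $C^1$ and tempered, with $\det Da\ne0$ a.e., and $B$ has full column rank. The noise is $w_t\sim\mathcal N(0,\Sigma)$ with $\Sigma\succ0$, and $(N,c,x_1),e,w_1,w_2,\dots$ are independent. The cost $\bar q$ is tempered. The cue, the initial state and the agent's inputs have moments of all orders. The observer knows $a$, $B$ and $\Sigma$.

For a given realization of $(N,c)$, a policy is *admissible* if its inputs have conditional moments of all orders. The agent is *$\delta$-optimal* if, for almost every realization, no admissible policy with the same sensor lowers $\mathbb E[J\mid N,c]$ by more than $\delta$. It is *optimal* if $\delta=0$.

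**Assumption 2.2 (Observations).** Let $X=(c,x_{1:N},u_{1:N-1})$. The observer records $M$ independent copies of $(N,Y)$, where $Y=X+V$. Given $N$, the error $V\sim\mathcal N(0,\Gamma_N)$ is independent of $X$, and $\Gamma_N\succeq0$ is known.

These two assumptions are in force throughout. The readings $z_t$ are never recorded.

Some excitation is needed, since a blind agent that always starts at the origin may do nothing for many different costs. Section 4 gives a general condition. It will be shown to hold for every sensor in each of the next two experiments. Fix an integer $1\le\kappa\le\nu-1$.

**Assumption 2.3 (Experiment A: known initial state).** The cue is $c=x_1$, there is no reading at $t=1$, and the maps $H_t$ do not depend on $x_1$. Each horizon $2,\dots,\kappa+1$ has positive probability, and given each of them $x_1$ has a density.

Thus the agent knows where it starts, and its sensor reads the later states. The density of $x_1$ is unknown and may have arbitrarily small support.

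**Assumption 2.4 (Experiment B: linear-quadratic, one horizon).** We have $a(x)=Ax+d$ and $\bar q(x)=\frac12x^TQx+q_0^Tx$. The recursion
$$P_\nu=Q,\quad \mathfrak R_t=I+B^TP_{t+1}B,\quad K_t=\mathfrak R_t^{-1}B^TP_{t+1}A,\quad P_t=Q+A^TP_{t+1}(A-BK_t)$$
has $\mathfrak R_t\succ0$ for $t=1:\nu-1$. Moreover, $\mathbb P(N=\nu)>0$ and $c\in\mathbb R^n$. Given $N=\nu$, the variable $\mathbb E[\|x_1-c\|^2\mid c]$ is bounded, and $v^Tc$ is not essentially bounded for any $v\neq0$.

The condition $\mathfrak R_t\succ0$ is the well-posedness condition of [2, Sec. 3], and $Q$ may be indefinite. Any nondegenerate Gaussian cue is unbounded in the required sense.

**Problem 2.5 (IOC with an unknown sensor).** Recover $\bar q$ from the records, without knowledge of the sensor or the policy.

## 3 Forward problem analysis

The forward problem cannot be solved by the observer, who does not know the sensor. We therefore derive two properties that its solutions have for every sensor.

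### 3.1 An optimality condition that does not contain the sensor

The sensor cannot distinguish a change in $u_t$ from a change in $w_t$. Hence the process noise has already tried out small deviations from the agent's policy, and their consequences are in the data.

Let $W=B^T\Sigma^{-1}$ and $I_t=(c,u_{1:t})$, and let $\mathcal G_t$ be the $\sigma$-algebra generated by $(N,c,x_{1:t},u_{1:t})$. For a candidate cost $q$, define the residual
$$\rho_t(q)=u_t+Ww_t\Big[\sum_{s=t+1}^Nq(x_s)+\frac12\sum_{s=t+1}^{N-1}\big\|B^\dagger(x_{s+1}-a(x_s))\big\|^2\Big].\tag{5}$$
Since $w_t=x_{t+1}-a(x_t)-Bu_t$, the residual is a known function of $X$, and it is affine in $q$. Put
$$\beta=\beta(N,c)=\tfrac12+C_0\,\mathbb E[J^2\mid N,c]^{1/2},$$
where $C_0$ is a constant depending only on $WB$, fixed in the next proof.

**Lemma 3.1 (Cost of a perturbation).** For almost every realization $(N,c)$ the following holds. Let $t<N$, and let $\eta=\eta(I_t)\in\mathbb R^m$ satisfy $\|\eta\|\le r\le1$. Replace $u_t$ by $u_t+\eta$, and keep all the other maps $\pi_s$. The new policy is admissible, and the conditional expected cost changes by
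$$\mathbb E[\eta^T\rho_t(\bar q)\mid N,c]+R,\qquad |R|\le\beta r^2.$$

*Proof.* All expectations are conditional on $(N,c)$. The vector $\eta$ is a function of the agent's information at time $t$, and it is independent of $w_t$. By (2) and (3), the perturbed states and later inputs are the original ones with $w_t$ replaced by $w_t+B\eta$. This replacement has likelihood ratio
$$L=\exp(\eta^TWw_t-\tau/2),\qquad \tau=\eta^TWB\eta.$$
Since $\mathbb EL^2<\infty$, the new policy is admissible by the Cauchy–Schwarz inequality. Its expected cost is
$$\mathbb E[LJ]+\mathbb E[\eta^Tu_t+\tfrac12\|\eta\|^2].$$
A Gaussian integration gives
$$\mathbb E[(L-1-\eta^TWw_t)^2\mid\mathcal G_t]=e^\tau-1-\tau\le C_0^2r^4,$$
which defines $C_0$. By Cauchy–Schwarz again, the change in cost is $\mathbb E[\eta^T(u_t+Ww_tJ)]+R$ with $|R|\le\beta r^2$.

It remains to replace $J$ by the bracket in (5). The terms of $J$ with index at most $t$ are $\mathcal G_t$-measurable, so they are uncorrelated with $w_t$ given $\mathcal G_t$. For $s>t$, we have $B^\dagger(x_{s+1}-a(x_s))=u_s+B^\dagger w_s$. Given $\mathcal G_s$, its squared norm has mean $\|u_s\|^2$ plus a constant. Since $w_t$ is $\mathcal G_s$-measurable and has conditional mean zero given $\mathcal G_t$, the replacement changes nothing. ∎

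**Theorem 3.2 (Optimality condition).** Let the agent be $\delta$-optimal, with $\delta\le1$ and any sensor. For every $t$ and every measurable $\psi$ with $\|\psi\|\le1$,
$$\big|\mathbb E[\mathbf 1_{\{t<N\}}\psi(N,I_t)^T\rho_t(\bar q)]\big|\le(1+\mathbb E\beta)\sqrt\delta.\tag{6}$$
In particular, an optimal agent satisfies
$$\mathbb E[\rho_t(\bar q)\mid N,I_t]=0\quad\text{on }\{t<N\}.\tag{7}$$

*Proof.* Apply Lemma 3.1 with $\eta=\pm r\psi$. Each change in cost is at least $-\delta$. After averaging over $(N,c)$, the left side of (6) is therefore at most $\delta/r+r\,\mathbb E\beta$. Take $r=\sqrt\delta$, or let $r\to0$ if $\delta=0$. ∎

### 3.2 The first step does not collapse the state distribution

Condition (7) is informative only where the agent goes. Since the agent may seek information, it could conceivably steer all initial states to a thin set on which its sensor works well. We show that this never happens in Experiment A.

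Fix a horizon. Write $u(x)$, $\mu(x)$ and $\beta(x)$ for $u_1$, $\mu_1$ and $\beta$ as functions of $x_1=x$.

**Lemma 3.3 (No collapse).** Consider a $\delta$-optimal agent in Experiment A. Let $x,x'$ lie outside a fixed null set of the law of $x_1$, and let $0<r\le\frac12$. If $a(x')-a(x)=B\xi$ and $\mu(x')-\mu(x)=B\zeta$ with $\|\zeta\|\le r$, then
$$\|\xi\|\le8\beta(x)r+3\delta/r.$$

*Proof.* Write $u=u(x)$ and $u'=u(x')$, so that $\zeta=\xi+u'-u$. Let $F(x)$ be the agent's expected cost from $x$. Let $f(\eta)$ be its change when the first input is shifted by a constant $\eta$, $\|\eta\|\le1$. Lemma 3.1 gives $f(\eta)+f(-\eta)\le2\beta(x)\|\eta\|^2$, and $\delta$-optimality gives $f(-\eta)\ge-\delta$. Hence
$$f(\eta)\le2\beta(x)\|\eta\|^2+\delta.$$

Starting from $x'$, the agent could apply $u+\eta-\xi$ and then follow the rules it uses for the cue $x$. This produces the same $\mu_1$ as the shifted policy from $x$. The sensor does not read $x_1$, so everything after the first input has the same law in the two cases. Therefore
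$$F(x')\le F(x)+f(\eta)-\xi^T(u+\eta)+\tfrac12\|\xi\|^2+\delta.$$
Exchanging $x$ and $x'$, with no shift, gives
$$F(x)\le F(x')+\xi^Tu'+\tfrac12\|\xi\|^2+\delta.$$
Adding the two inequalities yields
$$\xi^T\eta\le\xi^T\zeta+2\beta(x)\|\eta\|^2+3\delta.$$
For $\xi\ne0$, take $\eta=2r\xi/\|\xi\|$. ∎

To obtain bounds that are uniform in the sensor, we also need limits of agents. A *limit law* is a weak limit of the laws of $(N,X)$ generated by a sequence of $\delta_j$-optimal agents with $\delta_j\to0$. The sensors and costs may vary with $j$, subject to three requirements:

- The law of $(N,c,x_1)$ is fixed.
- Each moment of $X$ is bounded uniformly in $j$.
- The costs obey a common polynomial bound. In Experiment B, they lie in a compact set of well-posed quadratic costs.

The law generated by one optimal agent is a limit law. Along such a sequence, expectations of continuous tempered functions converge. Under a limit law all moments are finite, and $w_t=x_{t+1}-\mu_t$ is still $\mathcal N(0,\Sigma)$ and independent of $\mathcal G_t$.

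**Proposition 3.4 (Absolute continuity).** Under every limit law of Experiment A, and given each horizon $2,\dots,\kappa+1$, the vector $\mu_1$ has a density.

*Proof.* See the Appendix. ∎

## 4 Identifiability analysis and persistent excitation

A part of the cost that no policy can influence cannot be identified; potential shaping [23] is the familiar instance. We first describe these parts. For tempered $h$, let
$$Th=(\gamma*h)\circ a,\qquad D_kh=B^T\nabla(\gamma*T^kh),\quad k\ge0.$$
Here $T$ is the transition operator of the uncontrolled system, and $D_kh$ is real analytic. We call $h$ *neutral of order $\kappa$* if $D_kh\equiv0$ for $k=0:\kappa-1$.

If $D_kh\equiv0$, then $\gamma*T^kh$ is invariant under translations in $\operatorname{Im}B$. Hence
$$\mathbb E[T^kh(x_{s+1})\mid\mathcal G_s]=(\gamma*T^kh)(a(x_s)+Bu_s)=T^{k+1}h(x_s).$$
By iteration, under every admissible policy and every limit law,
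$$D_0h\equiv\dots\equiv D_{j-1}h\equiv0\quad\Longrightarrow\quad\mathbb E[h(x_{s+j})\mid\mathcal G_s]=T^jh(x_s).\tag{8}$$

**Proposition 4.1 (Controllability).** Suppose there are subspaces $\operatorname{Im}B=E_0\subset\dots\subset E_{\kappa-1}=\mathbb R^n$ such that, for each $j<\kappa-1$,
$$E_{j+1}\subset E_j+Da(x)E_j\quad\text{for all $x$ in some nonempty open set.}\tag{9}$$
Then every neutral function of order $\kappa$ is constant a.e.

*Proof.* See the Appendix. ∎

For a controllable linear system, (9) holds with $E_j=\operatorname{Im}[B,\dots,A^jB]$ and $\kappa\le n$ the controllability index.

Let $\mathcal H$ be a linear space of tempered functions. A limit law is *persistently exciting of order $\kappa$ for $\mathcal H$* if the following holds for each $k=0:\kappa-1$. There is a horizon $\ell_k\ge k+2$ of positive probability such that, with $t_k=\ell_k-1-k$,
$$h\in\mathcal H,\quad \mathbb E[D_kh(\mu_{t_k})\mid N=\ell_k,I_{t_k}]=0\ \text{ a.s.}\quad\Longrightarrow\quad D_kh\equiv0.\tag{10}$$
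This is a property of the law of the data. For linear dynamics and quadratic $h$, the function $D_kh$ is affine. In that case (10) holds as soon as $\operatorname{cov}(x_{t_k+1},I_{t_k}\mid N=\ell_k)$ has rank $n$, which can happen without any cue.

**Lemma 4.2.** Let a limit law be persistently exciting of order $\kappa$ for $\mathcal H$. Suppose that $h\in\mathcal H$ satisfies
$$\mathbb E\Big[Ww_t\sum_{s=t+1}^{\ell}h(x_s)\;\Big|\;N=\ell,I_t\Big]=0\tag{11}$$
for $(\ell,t)=(\ell_k,t_k)$, $k=0:\kappa-1$. Then $h$ is neutral of order $\kappa$.

*Proof.* Suppose that $D_jh\equiv0$ for all $j<k$, and take $(\ell,t)=(\ell_k,t_k)$. By (8), the sum in (11) has conditional mean $\sum_{j=0}^kT^jh(x_{t+1})$ given $\mathcal G_{t+1}$. By (1),
$$\mathbb E\Big[Ww_t\sum_{s=t+1}^{\ell}h(x_s)\;\Big|\;\mathcal G_t\Big]=\sum_{j=0}^kD_jh(\mu_t)=D_kh(\mu_t)\quad\text{on }\{N=\ell\}.$$
Now (11) and (10) give $D_kh\equiv0$, and the claim follows by induction. ∎

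This induction is where the sensor disappears. The expected value of either of two candidate costs depends on the sensor in a complicated way. Their difference has already been shown to be unaffected by the later inputs, so the sensor does not enter its derivative.

**Proposition 4.3 (Persistent excitation for every sensor).**

1. Every limit law of Experiment A is persistently exciting of order $\kappa$ for the space of all tempered functions, with $(\ell_k,t_k)=(k+2,1)$.
2. Every limit law of Experiment B is persistently exciting of order $\kappa$ for the polynomials of degree at most two, with $(\ell_k,t_k)=(\nu,\nu-1-k)$.

*Proof.* In Experiment A, $\mu_1=a(c)+Bu_1$ is a function of $I_1$. The hypothesis of (10) therefore says that $D_kh(\mu_1)=0$ a.s. By Proposition 3.4, the analytic function $D_kh$ vanishes on a set of positive measure, so it is zero. Part 2 is proved in the Appendix. ∎

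**Theorem 4.4 (Identifiability).** Consider two optimal agents with costs $q$ and $q'$ and with arbitrary, possibly different, sensors. The difference $q-q'$ is neutral of order $\kappa$ in each of the following cases.

1. They generate the same law of $(N,Y)$, and the law of $(N,X)$ is persistently exciting of order $\kappa$ for a space containing $q-q'$.
2. Both act in Experiment A and generate the same joint law of the horizon and the noisy *states*.
3. Both act in Experiment B and generate the same law of $(N,Y)$.

If (9) also holds, then $q-q'$ is constant a.e.

Conversely, adding a neutral function of order $\nu-1$ to the cost does not change the optimal policies, for any sensor. Thus, in Experiment A with $\kappa=\nu-1$, the costs compatible with the data are exactly $\bar q$ plus the neutral functions of that order.

*Proof.* In case 1, the characteristic function of $V$ has no zeros, so the two agents generate the same law of $(N,X)$. By Theorem 3.2, equation (7) holds under this law for both $q$ and $q'$. Subtracting gives (11) for $h=q-q'$, and Lemma 4.2 applies. Case 3 follows from case 1 and Proposition 4.3.

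In case 2, deconvolution shows that the law of $(N,x_{1:N})$ is the same for the two agents. For both of them,
$$u_1=B^\dagger\big(\mathbb E[x_2\mid N,x_1]-a(x_1)\big),$$
so the law of $(N,x_{1:N},u_1)$ is the same as well. The residual $\rho_1$ depends only on these variables. We therefore obtain (11) for $t=1$, which suffices by Proposition 4.3 and Lemma 4.2.

The statement under (9) is Proposition 4.1. For the converse, (8) gives
$$\mathbb E\Big[\sum_{t=2}^Nh(x_t)\;\Big|\;N,c\Big]=\sum_{j=1}^{N-1}\mathbb E[T^jh(x_1)\mid N,c],$$
which does not depend on the policy. ∎

**Remark 4.5 (Unknown input weight).** Suppose that in case 2 the second agent pays $\frac12u^TRu$ for an unknown $R\succ0$. For $N=2$, condition (7) reads $u_1+D_0q(\mu_1)=0$ for the first agent and $Ru_1+D_0q'(\mu_1)=0$ for the second. Proposition 3.4 then gives $D_0q'\equiv R\,D_0q$.

Differentiating along $\operatorname{Im}B$ shows that $R$ commutes with all the symmetric matrices $B^T\nabla^2(\gamma*q)(\mu)B$. If these have no common nontrivial invariant subspace, then $R=\lambda I$, and Theorem 4.4 applies to $q$ and $q'/\lambda$. Both parts of the cost are then identified up to a common scale.

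**Remark 4.6 (Restricted controllers).** In Experiment A, the proofs compare the agent only with policies of one kind: an arbitrary first input, followed by the rules that the agent uses for some cue. The results for this experiment, including those of Section 5, therefore remain valid if the agent optimizes its later inputs only over a class of rules that is the same for all cues. Linear filters and finite-memory controllers are examples. The observer need not know the class.

## 5 The IOC algorithm

We now turn (7) into an estimator. Call a function on $\mathbb R^k$ *tame* if it extends to an entire function with
$$|f(z)|\le C(1+\|\operatorname{Re}z\|)^Ce^{C\|\operatorname{Im}z\|}.$$
Tame functions form an algebra that contains the polynomials and the sines and cosines of affine functions.

**Assumption 5.1 (Parametrization).** The cost is $\bar q=\bar\theta^T\varphi$, where $\varphi:\mathbb R^n\to\mathbb R^p$ is known and $\bar\theta$ lies in a known compact convex set $\Theta$. The components of $a$ and $\varphi$ are tame. For $\theta\ne0$, the function $\theta^T\varphi$ is not neutral of order $\kappa$.

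Under (9), the last requirement says only that the features are linearly independent modulo constants.

### 5.1 Construction and empirical approximation

For each trial, simulate an independent $V'\sim\mathcal N(0,\Gamma_N)$ and put $Z=Y+iV'$. The following fact is from [21].

**Lemma 5.2.** If $f$ is tame, then $\mathbb E[f(Z)\mid N,X]=f(X)$.

*Proof.* Given $N$, the vector $V+iV'$ has the same law as $e^{i\alpha}(V+iV')$ for every real $\alpha$. Average over $\alpha$ and use the mean value property. The growth bound justifies Fubini's theorem. ∎

Reading the squared norms in (5) as sums of squares, we see that $\rho_t(\theta^T\varphi)$ is a tame function of $X$. Denote its value at $Z$ by $\rho_t(Z;\theta)$, and let $I_t(Z)$ be the corresponding subvector of $Z$.

Let $\mathcal S$ be the set of pairs $(\ell_k,t_k)$, $k=0:\kappa-1$. Choose $\lambda>0$ with $4\lambda^2\|\Gamma_\ell\|<1$ for all $\ell$. Let $\Lambda_t=\mathcal N(0,\lambda^2I)$, with the dimension of $I_t$, and regard
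$$\mathbb H=\bigoplus_{(\ell,t)\in\mathcal S}L^2(\Lambda_t;\mathbb C^m)$$
as a real Hilbert space. Each trial defines an element $g(\theta)\in\mathbb H$, affine in $\theta$, by
$$g(\theta)_{\ell,t}(\omega)=\mathbf 1_{\{N=\ell\}}\,\rho_t(Z;\theta)\,e^{i\omega^TI_t(Z)}.$$
Let $\Psi_M(\theta)$ be the average of $g(\theta)$ over the $M$ trials. The estimator is a measurable solution of
$$\theta_M\in\operatorname*{arg\,min}_{\theta\in\Theta}\|\Psi_M(\theta)\|_{\mathbb H}^2.\tag{12}$$
The objective is a convex quadratic function of $\theta$.

### 5.2 Statistical consistency analysis

Integrating over $\omega$ gives
$$\int|e^{i\omega^TI_t(Z)}|^2\,d\Lambda_t\le e^{2\lambda^2\|V'\|^2}.$$
Tameness gives $\|\rho_t(Z;\theta)\|\le C(1+\|\theta\|)(1+\|Y\|)^Ce^{C\|V'\|}$. By the choice of $\lambda$, the coefficients of the affine map $g$ therefore have finite second moments in $\mathbb H$, bounded in terms of finitely many moments of $X$.

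Let $\Psi(\theta)=\mathbb Eg(\theta)=\Psi(0)+\mathcal A\theta$ and $\varepsilon_M=\sup_\Theta\|\Psi_M-\Psi\|$. Then
$$\mathbb E\varepsilon_M^2\le C/M,\qquad\varepsilon_M\to0\ \text{ a.s.}\tag{13}$$
By Lemma 5.2, $\Psi$ can be computed with $X$ in place of $Z$. Applying (6) to the real and imaginary parts of $e^{i\omega^TI_t}$ gives, for a $\delta$-optimal agent with $\delta\le1$,
$$\|\Psi(\bar\theta)\|^2\le2|\mathcal S|(1+\mathbb E\beta)^2\delta.\tag{14}$$

Put $\sigma=\min_{\|\theta\|=1}\|\mathcal A\theta\|$. Since $\|\Psi_M(\theta_M)\|\le\|\Psi_M(\bar\theta)\|$, we have $\|\Psi(\theta_M)\|\le\|\Psi(\bar\theta)\|+2\varepsilon_M$. Hence
$$\sigma\|\theta_M-\bar\theta\|\le2\|\Psi(\bar\theta)\|+2\varepsilon_M.\tag{15}$$

Finally, $\mathcal A$ is defined for every limit law through
$$(\mathcal A\theta)_{\ell,t}(\omega)=\mathbb E\Big[\mathbf 1_{\{N=\ell\}}Ww_t\sum_{s=t+1}^\ell\theta^T\varphi(x_s)\,e^{i\omega^TI_t}\Big].\tag{16}$$
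This expression is continuous in $\omega$. If $\mathcal A\theta=0$, uniqueness of Fourier transforms gives (11) for $h=\theta^T\varphi$. By Lemma 4.2 and Assumption 5.1,
$$\sigma>0\ \text{ for every limit law that is persistently exciting of order $\kappa$ for }\operatorname{span}\varphi.\tag{17}$$

**Theorem 5.3 (Statistical consistency).** Let Assumption 5.1 hold. Let the agent be optimal, with any sensor, and let its law be persistently exciting of order $\kappa$ for $\operatorname{span}\varphi$. Then $\theta_M\to\bar\theta$ a.s. If $\bar\theta$ is interior to $\Theta$, then $\sqrt M(\theta_M-\bar\theta)$ converges in law to a centred Gaussian vector with covariance
$$(\mathcal A^*\mathcal A)^{-1}\operatorname{cov}\big(\mathcal A^*g(\bar\theta)\big)(\mathcal A^*\mathcal A)^{-1}.$$

*Proof.* Consistency follows from (13)–(15) and (17). Let $\mathcal A_M$ be the linear part of $\Psi_M$, so that $\mathcal A_M\to\mathcal A$ a.s. For large $M$, the minimizer is interior and
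$$\theta_M-\bar\theta=-(\mathcal A_M^*\mathcal A_M)^{-1}\mathcal A_M^*\Psi_M(\bar\theta).$$
Since $\Psi(\bar\theta)=0$, we have $\|\Psi_M(\bar\theta)\|=O_p(M^{-1/2})$. We may therefore replace $\mathcal A_M$ by $\mathcal A$ and apply the central limit theorem in $\mathbb R^p$. ∎

In the two experiments no excitation hypothesis is needed, and the error bound does not depend on the sensor.

**Theorem 5.4 (Uniform error bound).** Let Assumption 5.1 hold. Consider Experiment A, or Experiment B with features of degree at most two and every cost in $\Theta$ well posed. Fix the system, $\varphi$, $\Theta$, the matrices $\Gamma_\ell$, $\lambda$, the law of $(N,c,x_1)$, and numbers $b_1,b_2,\dots$. There is a constant $C$ such that
$$\mathbb E\|\theta_M-\bar\theta\|^2\le C\Big(\frac1M+\delta\Big)$$
for every sensor, every $\bar\theta\in\Theta$, all $M\ge1$ and $\delta\ge0$, and every $\delta$-optimal agent with $\mathbb E\|X\|^k\le b_k$ for all $k$.

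*Proof.* We claim that there are $\delta_0\in(0,1]$ and $\sigma_0>0$ such that $\sigma\ge\sigma_0$ for all these agents with $\delta\le\delta_0$.

Otherwise there are $\delta_j$-optimal agents with $\delta_j\to0$, with operators $\mathcal A_{(j)}$, and unit vectors $\theta_{(j)}$ with $\|\mathcal A_{(j)}\theta_{(j)}\|\to0$. The moment bounds give tightness. Along a subsequence, the laws converge to a limit law and $\theta_{(j)}$ converges to a unit vector $\theta$. Let $\mathcal A$ belong to the limit law. By (16), $\mathcal A_{(j)}\theta_{(j)}\to\mathcal A\theta$ pointwise in $\omega$, so Fatou's lemma gives $\mathcal A\theta=0$. This contradicts Proposition 4.3 and (17), and the claim follows.

The constants in (13) and (14) are uniform over the agents considered. For $\delta\le\delta_0$, the result therefore follows from (15). For $\delta>\delta_0$, the squared error is at most $(\operatorname{diam}\Theta)^2\delta/\delta_0$. ∎

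Section 6.3 shows that both terms are necessary.

### 5.3 On implementation and computational complexity

The integral over $\omega$ in (12) is explicit. With superscripts indexing trials,
$$\|\Psi_M(\theta)\|^2=\frac1{M^2}\sum_{(\ell,t)\in\mathcal S}\ \sum_{j,j':\,N^j=N^{j'}=\ell}\rho_t(Z^j;\theta)^T\,\overline{\rho_t(Z^{j'};\theta)}\;e^{-\lambda^2\Delta^T\Delta/2},$$
where $\Delta=I_t(Z^j)-\overline{I_t(Z^{j'})}$. Assembling this expression takes $O(M\nu)$ evaluations of $a$ and $\varphi$, and a number of arithmetic operations polynomial in $M$, $\nu$ and the dimensions. What remains is a convex quadratic minimization in $p$ variables. No filter, value function or forward solution is computed.

In Experiment A only $t=1$ is used, so only the first input has to be measured. If no input can be measured, it suffices to run each initial condition twice, with independent noises. The noisy second state of the repeated run equals $\mu_1$ plus a Gaussian error of known covariance, independent of the first run. Substitute $u_1=B^\dagger(\mu_1-a(x_1))$ in (5), and use $\mu_1$ in place of $I_1$. The residual is then a tame function of $(\mu_1,x_{1:N})$. Theorems 5.3 and 5.4 hold with the same proofs, since part 1 of Proposition 4.3 uses only that $\mu_1$ is a function of the instrument.

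## 6 Examples

### 6.1 The bias of a full-information estimator

Let $a(x)=x$, $B=\Sigma=1$, $N=2$ and $\bar q(x)=x^2/2$. There is no cue, and $z_1=x_1+e$ with $x_1,e$ independent standard normal. The optimal input is $u_1=-z_1/4$, which gives
$$\mathbb E\mu_1^2=\tfrac58,\qquad\mathbb Eu_1^2=\tfrac18,\qquad\mathbb Eu_1\mu_1=-\tfrac18.$$
After the auxiliary variables are eliminated, the population objective of [2] is $\frac12\big(\frac58Q-\frac{Q}{1+Q}\big)$. Its minimizer is $Q=\sqrt{8/5}-1\approx0.26$, while the true value is $1$. Poor perception is mistaken for indifference. In contrast, (7) implies $\mathbb E[u_1(u_1+Q\mu_1)]=0$, whose only solution is $Q=1$.

### 6.2 Probing and nonlinear dynamics

Keep the same system and cost, and let $c=x_1$, $N=3$ and $z_2=\max(x_2,0)$. Let $v(\mu)$ be the mean squared error in estimating $x_2\sim\mathcal N(\mu,1)$ from $z_2$. The first input minimizes $\frac12u_1^2+\frac34\mu_1^2+\frac14v(\mu_1)$, so
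$$u_1=-\tfrac35x_1-\tfrac1{10}v'(\mu_1).$$
The function $v$ tends to $1$ at $-\infty$ and to $0$ at $+\infty$. The second term is thus a probing term, which a full-information model would attribute to the cost. Condition (7) holds exactly for this agent.

For a nonlinear system, take the sampled pendulum with step $\tau>0$,
$$a(x)=(x^1+\tau x^2,\;x^2-\tau\sin x^1)^T,\qquad B=(0,\tau)^T.$$
Then $\det Da=1+\tau^2\cos x^1\neq0$ a.e., and (9) holds with $\kappa=2$. In Experiment A, the noisy states determine every tempered cost up to a constant, for every sensor. The map $a$ is tame, so Theorem 5.4 applies to polynomial and trigonometric features.

### 6.3 Limits of the results

*The order $1/M+\delta$ cannot be improved.* Take $a(x)=x$, $B=\Sigma=1$, $N=2$ and $\Gamma_2=I$. Let $c=x_1$ be uniform on $[-1,1]$, and let $q=\theta x^2/2$ with $\theta\in[1,2]$. The optimal input is $-\theta x_1/(1+\theta)$.

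Under another parameter $\theta'$, this policy has excess cost at most $(\theta-\theta')^2$. For $\delta\le1$, two $\delta$-optimal agents with parameters $\sqrt\delta$ apart therefore generate identical data. Every estimator has mean squared error at least $\delta/4$ for one of them.

For optimal agents, the record given $x_1$ is Gaussian, with a fixed nonsingular covariance and a mean that is Lipschitz in $\theta$. The Kullback–Leibler divergence per trial is thus $O((\theta-\theta')^2)$. Le Cam's two-point method gives a lower bound of order $1/M$.

*The sensor cannot be allowed to read the inputs directly.* Take a controllable linear system with $n=2$, $m=1$ and $d=0$. Let $c=x_1$ be uniform on a small ball around the origin, and let $N\in\{2,3\}$. Suppose that the sensor shows $x_2$ if $u_1=0$ and shows nothing otherwise.

Compare $Q=I$ with $Q=I+vv^T$, where $v\ne0$ and $v^TB=0$. The two costs have the same nonzero last-step gain. For $N=3$, choosing $u_1\neq0$ loses a fixed positive amount through the missing reading, whereas $u_1=0$ loses only $O(\|x_1\|^2)$. On a small enough ball, both agents choose $u_1=0$. The data are then identical for both horizons, although the costs differ by a nonconstant function.

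## 7 Conclusion

We have shown that an agent's cost can be identified and estimated without a model of its perception. Process noise provides an optimality condition from which the sensor is absent, and optimality itself provides the excitation. The resulting estimator is convex, and its error has the optimal order uniformly over sensors.

The analysis assumes known dynamics, a constant input matrix and additive Gaussian noise. The constant in Theorem 5.4 comes from a compactness argument and is not explicit. For nonlinear problems observed at a single long horizon, our results require the excitation condition (10); whether it holds there for every sensor remains open.

## Appendix: Deferred proofs

**Proof of Proposition 3.4.** Fix the horizon, and let $\mathbb P_j$ be the conditional laws of the approximating agents. Use linear coordinates on $\mathbb R^n$ in which $B\xi=(\xi,0)$. In these coordinates, $a(x)$ and $\mu(x)$ have the same last $n-m$ components.

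Since $\det Da\ne0$ a.e., the map $a$ is a diffeomorphism on each of countably many open sets that cover almost all of $\mathbb R^n$. Hence $a(x_1)$ has a density, the same for all $j$. It follows that
$$\phi(\epsilon):=\sup\{\mathbb P(a(x_1)\in E):\operatorname{vol}E\le\epsilon\}\to0\quad\text{as }\epsilon\to0.$$
The moment bounds and Markov's inequality give $\mathbb P_j(\beta>\beta_0)\le C/\beta_0$, uniformly in $j$. For the $j$th agent, call $x$ *good* if $\beta(x)\le\beta_0$ and $x$ is outside a Borel null set containing the exceptional set of Lemma 3.3.

Let $U$ be a closed axis-parallel cube of side $l$, with $r:=\sqrt m\,l\le\frac12$. Let $j$ be so large that $\delta_j\le r^2$, and put
$$E_U=\{a(x):x\text{ is good and }\mu(x)\in U\}.$$
This set is a continuous image of a Borel set, so it is Lebesgue measurable. Its last $n-m$ components lie in a cube of side $l$. When they are fixed, Lemma 3.3 shows that the remaining section has diameter at most $(8\beta_0+3)r$. By Fubini's theorem,
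$$\operatorname{vol}E_U\le C(\beta_0)\operatorname{vol}U.$$

Now let $G$ be a compact null set. Cover it by the interiors of finitely many such cubes, of total volume less than $\epsilon$, and let $O$ be the union of these interiors. For all large $j$,
$$\mathbb P_j(\mu_1\in O)\le C/\beta_0+\phi\big(C(\beta_0)\epsilon\big).$$
Since $O$ is open, the same bound holds under the limit law. Letting first $\epsilon\to0$ and then $\beta_0\to\infty$ shows that $\mu_1\in G$ has probability zero. Inner regularity completes the proof. ∎

**Proof of Proposition 4.1.** Let $h$ be neutral of order $\kappa$, and put $g_k=\gamma*T^kh$. Then $g_{k+1}=\gamma*(g_k\circ a)$. We show by induction on $j$ that $g_0,\dots,g_{\kappa-1-j}$ are invariant under translations in $E_j$. For $j=0$, this is neutrality.

Assume the claim for $j$, and let $k\le\kappa-2-j$. The function $g_{k+1}$ is $E_j$-invariant, and convolution with $\gamma$ is injective. Hence the continuous function $g_k\circ a$ is $E_j$-invariant. Thus $\nabla g_k(a(x))$ is orthogonal to $Da(x)E_j$, and by the induction hypothesis it is also orthogonal to $E_j$.

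By (9), $\nabla g_k$ is orthogonal to $E_{j+1}$ on the image under $a$ of a nonempty open set. This image has interior points, because $\det Da\ne0$ a.e. By analyticity, $\nabla g_k$ is orthogonal to $E_{j+1}$ everywhere, which completes the induction.

For $j=\kappa-1$, we find that $\gamma*h$ is constant. Hence $h$ is constant a.e. ∎

**Proof of Proposition 4.3, part 2.** Condition throughout on $N=\nu$. First consider one $\delta$-optimal agent with $\delta\le1$. Let $u=-K_tx-k_t$ be the optimal full-information feedback, and put $\epsilon_t=u_t+K_tx_t+k_t$. Since $w_t$ is independent of $\mathcal G_t$, completing squares gives, for every admissible policy,
$$\mathbb E[J\mid c]=J_0(c)+\frac12\sum_{t=1}^{\nu-1}\mathbb E[\epsilon_t^T\mathfrak R_t\epsilon_t\mid c],\tag{18}$$
where $J_0(c)$ does not depend on the policy.

Let $\hat x_t$ be the noise-free trajectory that starts at $c$ and follows the full-information feedback. Whatever its sensor, the agent could apply the inputs of this trajectory in open loop. It would then have $\epsilon_t=K_t(x_t-\hat x_t)$. The difference $x_t-\hat x_t$ is a fixed linear function of $x_1-c$ and the process noise, so the sum in (18) would be bounded independently of $c$. By $\delta$-optimality and $\mathfrak R_t\succ0$, the actual policy satisfies
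$$\mathbb E[\|\epsilon_t\|^2\mid c]\le C.$$

Now
$$x_{t+1}=(A-BK_t)x_t+d-Bk_t+B\epsilon_t+w_t.$$
With $\Phi_t=(A-BK_t)\cdots(A-BK_1)$, it follows that
$$\mathbb E[\|x_{t+1}-\Phi_tc\|^2\mid c]\le C.\tag{19}$$
The matrix $\Phi_t$ is invertible, since $A$ is invertible by Assumption 2.1 and $\det(A-BK_t)=\det A/\det\mathfrak R_t$.

The constant in (19) is uniform over a compact set of well-posed costs. For a limit law, pass to a subsequence along which the costs converge. Multiplying (19) by a bounded continuous nonnegative function of $c$, taking expectations and passing to the limit shows that (19) holds under the limit law, with an invertible $\Phi_t$.

Finally, let $h$ have degree at most two, so that $D_kh(\mu)=F\mu+f$ for a matrix $F$ and a vector $f$. If $\mathbb E[F\mu_t+f\mid I_t]=0$, then $\mathbb E[Fx_{t+1}+f\mid c]=0$. By (19), $F\Phi_tc$ is essentially bounded. Assumption 2.4 forces $F\Phi_t=0$. Hence $F=0$, and then $f=0$. ∎
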